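# A short Galerkin proof of global existence and exponential stability for the quasilinear thermoelastic Kirchhoff–Love plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lasiecka, Pokojovy and Wan proved local well-posedness, small-data global existence and exponential decay for a quasilinear thermoelastic plate with rotational inertia. We derive all three results, at every regularity level, from one system of ordinary differential equations. The Galerkin spaces are chosen so that elliptic regularity holds uniformly on them. One energy identity and one extra multiplier then give all the bounds.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain, and let $\alpha,\beta,\gamma,\eta,\sigma>0$. The plate equations are

$$
\begin{aligned}
w_{tt}-\gamma\Delta w_{tt}+a(-\Delta w)\Delta^2w+\alpha\Delta\theta&=f(-\Delta w,-\nabla\Delta w),\\
\beta\theta_t-\eta\Delta\theta+\sigma\theta-\alpha\Delta w_t&=0,
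\end{aligned}
$$

with $w=\Delta w=\theta=0$ on $\partial\Omega$. Fix an integer $s\ge3$ and assume $\partial\Omega\in C^s$, $a\in C^{s-1}(\mathbb R)$ and $f\in C^{s-1}(\mathbb R^{1+d})$.

Let $A=-\Delta$ with Dirichlet conditions, and put $M=\gamma+A^{-1}$. As in [LPW], the substitution $z=Aw$ gives

$$
Mz_{tt}+a(z)Az-\alpha A\theta=f(z,\nabla z),\qquad
\beta\theta_t+\eta A\theta+\sigma\theta+\alpha z_t=0. \tag{1}
$$

We write $\|\cdot\|_m$ for the norm of $H^m=H^m(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. For a function of time, $u_k=\partial_t^ku$.

A *solution* on an interval $I$ is an $H^1_0$-valued pair $(z,\theta)$ satisfying (1), with $z_k\in C(I;H^{s-k})$ for $k\le s$ and $\theta_k\in C(I;H^{s-k})$ for $k\le s-1$. Its size is

$$
\mathcal N(t)=\sum_{k=0}^{s}\|z_k\|_{s-k}+\sum_{k=0}^{s-1}\|\theta_k\|_{s-k}.
$$

The heat equation gives $A\theta_k\in C(I;H^{s-1-k})$ for $k\le s-2$. For a smooth boundary, as assumed in [LPW, §1], it follows that $\theta_k\in C(I;H^{s+1-k})$ for $k\le s-2$, and $w_k\in C(I;H^{s+2-k})$ for $k\le s$. So this is the solution class of [LPW], and $\mathcal N$ is equivalent to the norm used there.

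Initial data $(\bar z_0,\bar z_1,\bar\theta_0)$ for $(z,z_t,\theta)$ determine formal initial values $\bar z_k,\bar\theta_k$ of $z_k,\theta_k$, by differentiating (1) up to $s-2$ times. The data are *admissible* if

$$
\min_{\bar\Omega}a(\bar z_0)>0,\qquad \bar z_k,\bar\theta_k\in H^{s-k}\cap H^1_0\quad(k\le s-1),\qquad \bar z_s\in L^2.
$$

Let $\mathcal N_0$ be $\mathcal N$ evaluated on these initial values.

**Theorem.**

**(a)** *Admissible data have a unique solution on a maximal interval $[0,T_{\max})$, $T_{\max}>0$, on which $a(z)>0$. For $T<T_{\max}$ it satisfies $\theta_{s-1}\in L^2(0,T;H^2)$ and $\theta_s\in L^2(0,T;L^2)$. If $T_{\max}<\infty$, then*

$$
\mathcal N(t)+\frac1{\min_{\bar\Omega}a(z(t))}\to\infty\qquad\text{as }t\uparrow T_{\max}. \tag{2}
$$

**(b)** *Suppose that*

$$
a(0)>0,\qquad f(0)=0,\qquad Df(0)=0. \tag{H}
$$

*There are $\epsilon,\kappa,C>0$ such that admissible data with $\mathcal N_0<\epsilon$ have $T_{\max}=\infty$ and $\mathcal N(t)\le Ce^{-\kappa t}\mathcal N_0$ for all $t\ge0$.*

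Part (a) is Theorem 3.4 of [LPW]. If $a>0$ on $\mathbb R$, as in [LPW, §1], then (2) says that $\mathcal N\to\infty$. If $a$ has zeros, (2) is the sense in which we understand their alternative of blow-up "or/and" loss of ellipticity.

Part (b) is Theorems 3.5 and 3.6 of [LPW]. Those are printed without a condition on $f$ at the origin, but are proved for $a=1+3z^2$ and $f=6z|\nabla z|^2$, which satisfy (H). Without some such condition they are false (§7.1).

### Previous work

The only proof we know is that of [LPW]; see also the thesis [W]. It first builds a higher-order theory for linear wave equations with variable coefficients, based on Kato's theory, and one for the heat equation, based on maximal regularity. A contraction argument in two norms gives local solutions. The global results use multiplier estimates at three energy levels, bounds for eight nonlinear integrals, a barrier argument and two norm-comparison lemmas. The global estimates are written out for $s=3$.

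Related results concern different problems: the case $\gamma=0$ [LW], the whole space [RU], and Cattaneo's heat law [LPW2]. The last also uses a Kato iteration and barrier inequalities.

### What is new

The contribution is the proof, which rests on three short lemmas.

1. Suitable Galerkin spaces inherit $H^2$ and $H^3$ elliptic regularity (Lemma 1). We can therefore approximate the nonlinear problem directly, with no linear existence theory and no fixed-point argument.
2. After division by $a(z)$, one energy identity and one cross term give a pointwise differential inequality (Lemma 2). It applies unchanged to every time derivative.
3. All nonlinear terms are bounded together, using at most three space derivatives whatever $s$ is (Lemma 3).

The argument proves (b) for every $s\ge3$ and every nonlinearity satisfying (H), including quadratic ones. It uses no result of [LPW] and no existence theorem for evolution PDEs.

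Several ingredients are classical. Bases orthogonal in two inner products go back to Lions [L]. Combining time derivatives with elliptic estimates follows Dafermos and Hrusa [DH]. Our cross term is a variant of the thermoelastic multiplier of Avalos and Lasiecka [AL]. The small-data argument is of Matsumura's type [Ma], and deducing continuity in time from an energy identity goes back to Strauss [S].

## 2. Tools

Constants $C$ depend only on $\Omega,s,a,f$ and the physical constants. Constants $C_R$ may also depend on $R$. Neither depends on the Galerkin index $n$. We use four standard facts.

* **(T1)** $H^1\subset L^4$ and $H^2\subset C(\bar\Omega)$, and $H^{m+1}\subset H^m$ compactly.
* **(T2)** $A^{-1}:H^{m-2}\to H^m\cap H^1_0$ is bounded for $1\le m\le s$.
* **(T3)** $H^2$ is the interpolation space $[H^1,H^3]_{1/2}$.
* **(T4)** If $m\ge2$ and $h\in C^m$, then $U\mapsto h(U)$ is continuous on $H^m$, and $\|h(U)-h(0)\|_m\le C_R\|U\|_m$ for $\|U\|_m\le R$. Here $U$ may be vector-valued, and the constant depends on $h$.

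### The Galerkin spaces

**Lemma 1.** *There are finite-dimensional spaces $V_n\subset H^3\cap H^1_0$ whose orthogonal projections $R_n$ for the inner product $(\nabla u,\nabla v)$ satisfy*

$$
\|R_nu\|_m\le C\|u\|_m,\qquad R_nu\to u\ \text{ in }H^m,
$$

*for $m=1,2,3$ and all $u\in H^m\cap H^1_0$.*

*Proof.* On the Hilbert space $H^3\cap H^1_0$, the form $(\nabla u,\nabla v)$ is represented by a compact self-adjoint operator. Take an orthonormal basis of eigenvectors, and let $V_n$ be the span of the first $n$. The basis is orthogonal for both inner products, so $R_nu$ is the $n$th partial sum of the expansion of $u$. This proves the case $m=3$.

By (T2), $Q=A^{-1}(-\Delta)$ projects $H^m$ boundedly onto $H^m\cap H^1_0$ for $m=1,2,3$. The operators $R_nQ$ are uniformly bounded on $H^1$ and $H^3$, hence on $H^2$ by (T3). They converge to $Q$ on the dense subspace $H^3$, hence strongly on $H^1$ and $H^2$. ∎

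Eigenfunctions of $A$ would not do, since $H^3$ limits of their linear combinations satisfy $\Delta u=0$ on $\partial\Omega$.

Let $P_n$ be the $L^2$-orthogonal projection onto $V_n$. By density, $P_n\to I$ strongly. Define

$$
A_n=P_nA|_{V_n},\qquad G_n=A_n^{-1}P_n,\qquad M_n=\gamma+G_n.
$$

On $V_n$, the operators $A_n$ and $M_n$ are symmetric, positive and commute. Testing against $V_n$ shows that $G_n=R_nA^{-1}$. Lemma 1 therefore gives uniform elliptic regularity:

$$
\|G_nu\|_{m+2}\le C\|u\|_m,\qquad G_nu\to A^{-1}u\ \text{ in }H^{m+2}\qquad(u\in H^m,\ m=0,1). \tag{3}
$$

No boundary condition on $u$ is needed in (3).

### Space-time norms

For $m=1,2,3$, put

$$
[u]_m=\sum_{k=0}^{s-3}\sum_{j=0}^{m}\|u_{k+j}\|_{m-j}.
$$

This is evaluated at a single time. It also makes sense for a *jet*, that is, a list $(u_0,u_1,\dots)$ of functions of $x$. Jets are multiplied and composed by the Leibniz and chain rules.

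For $m=1,2$,

$$
[u_t]_m+[\nabla u]_m\le C[u]_{m+1},\qquad [uv]_m\le C[u]_2[v]_m. \tag{4}
$$

If $h\in C^{s-1}$, then $U\mapsto h(U)$ is continuous for $[\cdot]_2$, and for $[U]_2\le R$,

$$
[h(U)-h(0)]_2\le
\begin{cases}
C_R[U]_2&\text{always},\\
C_R[U]_2^2&\text{if }Dh(0)=0.
\end{cases} \tag{5}
$$

To check these statements, first let $s=3$. Then $[u]_m$ is equivalent to the sum of the $L^2$ norms of all space-time derivatives of order at most $m$. The claims follow from the Leibniz rule, the bound $\|U\|_{L^\infty}+\|\partial U\|_{L^4}\le C[U]_2$, and

$$
\partial h(U)=Dh(U)\partial U,\qquad
\partial\partial'h(U)=Dh(U)\partial\partial'U+D^2h(U)(\partial U,\partial'U).
$$

For general $s$, apply this case to $\partial_t^k(uv)$ and $\partial_t^k(h(U)-h(0))$ with $k\le s-3$. The latter is a $C^2$ function of $(U_0,\dots,U_k)$. It vanishes at the origin, to second order if $Dh(0)=0$.

## 3. The energy estimate

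We allow $n=\infty$, meaning $P_n=I$, $A_n=A$ and $M_n=M$. Let $b_*=1/a(0)>0$, and let $b(t,x)>0$ be a function with $b$, $1/b$ and $b_t$ bounded. Consider

$$
P_n\big(b(M_nv_{tt}-\alpha A_n\psi)\big)+A_nv=P_nF,\qquad
\beta\psi_t+\eta A_n\psi+\sigma\psi+\alpha v_t=0. \tag{6}
$$

We assume $v,\psi\in L^\infty_t(H^2\cap H^1_0)$, $v_t,\psi_t\in L^\infty_tH^1_0$ and $v_{tt}\in L^\infty_tL^2$, with values in $V_n$ if $n<\infty$. This justifies the computations below for almost every $t$. Dropping the index $n$, put

$$
\begin{aligned}
E=E(v,\psi)&=(bMv_t,Mv_t)+(Av,Mv)+\beta b_*(A\psi,M\psi),\\
D&=2b_*(\eta A\psi+\sigma\psi,MA\psi).
\end{aligned}
$$

Since $MA=\gamma A+I$, we have $D\simeq\|A\psi\|^2$ and $E\simeq\|v_t\|^2+\|v\|_1^2+\|\psi\|_1^2$, uniformly in $n$. The constants for $E$ depend on the bounds for $b^{\pm1}$.

**Lemma 2.** *With a constant $C_b$ depending on the bounds for $b^{\pm1}$ and $b_t$,*

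$$
|E'+D|\le\tfrac12D+C_b\big(E+\|F\|^2\big). \tag{7}
$$

*There are also $\nu,\kappa>0$, independent of $n$ and $b$, and a functional $L=L(v,\psi)$ such that, whenever $\|b-b_*\|_{L^\infty}+\|b_t\|_{L^\infty}\le\nu^2$,*

$$
\tfrac12E\le L\le2E,\qquad L'\le-4\kappa L+C\|F\|^2. \tag{8}
$$

*Proof.* Test the two equations with $2Mv_t$ and $2b_*MA\psi$, and add:

$$
E'+D=\big(2F+b_tMv_t+2\alpha(b-b_*)A\psi,\ Mv_t\big).
$$

Young's inequality gives (7).

For (8), take $\nu^2\le b_*/2$, and set

$$
\phi=\alpha v+2\beta\psi,\qquad J=(bMv_t,M\phi),\qquad L=E+\nu J.
$$

Then $|J|\le CE$. The heat equation gives $\phi_t=-\alpha v_t-2(\eta A+\sigma)\psi$. Testing the first equation with $M\phi$ therefore yields

$$
\begin{aligned}
J'={}&-\alpha E+(F+b_tMv_t,M\phi)\\
&+\big(A\psi,\ \alpha bM\phi-2\beta Mv+\alpha\beta b_*M\psi\big)-2\big(bMv_t,\ M(\eta A+\sigma)\psi\big).
\end{aligned}
$$

The second line is at most $C\sqrt{DE}$. Hence, with $C$ independent of $\nu\le1$,

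$$
\begin{aligned}
L'&\le-D-\alpha\nu E+C\nu\sqrt{DE}+C\nu^2E+C\|F\|\sqrt E\\
&\le-\tfrac12D-(\alpha\nu-C\nu^2)E+C\|F\|\sqrt E.
\end{aligned} \tag{9}
$$

Fix $\nu$ small and apply Young's inequality once more. ∎

## 4. The Galerkin system

Until the last step of §6 we assume $a>0$ on $\mathbb R$. Put

$$
b=\frac1{a(z)},\qquad g=\frac{f(z,\nabla z)}{a(z)},\qquad y=M_nz_{tt}-\alpha A_n\theta.
$$

For $n=\infty$, the plate equation reads $by+Az=g$. For finite $n$ we seek $z(t),\theta(t)\in V_n$ with

$$
P_n(by+Az-g-\rho)=0,\qquad
\beta\theta_t+\eta A_n\theta+\sigma\theta+\alpha z_t=0. \tag{10}
$$

Here $\rho$ is a small polynomial in $t$, chosen below so that the time derivatives have the right initial values. We suppress the dependence of $z,\theta,\rho$ on $n$.

The maps $u\mapsto P_n(bu)$ and $M_n$ are positive definite on $V_n\subset C^1(\bar\Omega)$. So (10) is an ODE for $(z,z_t,\theta)$ with a $C^{s-1}$ right-hand side. Its solutions are $C^s$ and continue as long as they stay bounded. We measure them by

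$$
S=\sum_{k=0}^{s-1}\big(\|z_k\|_1+\|z_{k+1}\|+\|\theta_k\|_1\big),\qquad N=S+[z]_3.
$$

### Initial values

By the heat equation, $A\bar\theta_k\in H^{s-1-k}\cap H^1_0$ for $k\le s-2$. Define a jet in $V_n$ by

$$
\hat z_0=R_n\bar z_0,\qquad \hat z_s=P_n\bar z_s,\qquad \hat\theta_{s-1}=R_n\bar\theta_{s-1},
$$

$$
\hat\theta_k=G_nR_nA\bar\theta_k,\qquad
\alpha\hat z_{k+1}=-\beta\hat\theta_{k+1}-(\eta A_n+\sigma)\hat\theta_k\qquad(0\le k\le s-2).
$$

Lemma 1 gives $A_n\hat\theta_k=R_nA\bar\theta_k\to A\bar\theta_k$ in $H^{\min(3,s-1-k)}$ for $k\le s-2$. With (3), it follows that $\hat\theta_k\to\bar\theta_k$ and $\hat z_k\to\bar z_k$ in $H^{\min(3,s-k)}$ for all $k$. Thus $[\hat z-\bar z]_3+[\hat y-\bar y]_1\to0$, where $\bar y$ is formed with $n=\infty$.

The jet $(\bar z,\bar\theta)$ satisfies the plate equation. By (4) and the continuity of composition, the residual jet

$$
r=\hat b\hat y+A\hat z-\hat g
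$$

therefore satisfies $[r]_1\to0$. Set

$$
\rho(t)=\sum_{k=0}^{s-3}\frac{t^k}{k!}\,r_k,
$$

and solve (10) with initial data $(\hat z_0,\hat z_1,\hat\theta_0)$.

At $t=0$, the jet $(\hat z,\hat\theta)$ satisfies the first equation of (10) differentiated up to $s-3$ times, and the second differentiated up to $s-2$ times. These relations determine the derivatives of the solution recursively. Hence $z_k(0)=\hat z_k$ and $\theta_k(0)=\hat\theta_k$ for $k\le s-1$. One more derivative of the first equation gives

$$
P_n\big(\hat b_0M_n(z_s(0)-\hat z_s)\big)=-P_nr_{s-2}.
$$

Since $\hat b_0$ is bounded below uniformly in $n$, we get $z_s(0)\to\bar z_s$ in $L^2$. Consequently, for each fixed $T$,

$$
\lim_{n\to\infty}N(0)\le C\mathcal N_0,\qquad
\varepsilon_n:=\max_{[0,T]}\sum_{k\ge0}\|\rho_k\|_1\to0. \tag{11}
$$

### The nonlinear terms

Differentiate (10) $k$ times, where $0\le k\le s-1$. The pair $(z_k,\theta_k)$ solves (6) with $F=F^{(k)}+\rho_k$, where

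$$
F^{(k)}=g_k-\sum_{l=1}^k\binom kl b_l\,y_{k-l}. \tag{12}
$$

**Lemma 3.** *For $t\le T$,*

$$
N\le C\big((1+[b]_2)S+[g]_1+\varepsilon_n\big). \tag{13}
$$

*At any time when $N\le R$,*

$$
[b-b_*]_2+\|b_t\|_{L^\infty}\le C_RN,\qquad
[g]_2+\sum_{k=0}^{s-1}\|F^{(k)}\|\le
\begin{cases}
C_R&\text{always},\\
C_RN^2&\text{under (H)}.
\end{cases} \tag{14}
$$

*Proof.* The heat equation and (3) give

$$
\|\theta_k\|_3\le C\|A_n\theta_k\|_1\le CS\quad(k\le s-2),\qquad\text{hence}\qquad [y]_1\le CS. \tag{15}
$$

The first equation of (10) says $z=G_n(g-by+\rho)$. So by (3),

$$
\sum_{k=0}^{s-3}\big(\|z_k\|_3+\|z_{k+1}\|_2\big)\le C[g-by+\rho]_1.
$$

The other terms of $[z]_3$ occur in $S$. Now (4) and (15) give (13).

The bounds for $[b-b_*]_2$ and $[g]_2$ follow from (5), and $\|g_k\|\le[g]_2$ for $k\le s-1$. It remains to bound $b_t$ and the sum in (12). The quantity $N$ controls $z_0,\dots,z_{s-2}$ in $L^\infty$ and $z_{s-1}$ in $L^4$. In the chain rule for $b_l$, $l\le s-1$, the factor $z_{s-1}$ occurs at most linearly. Therefore

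$$
\|b_1\|_{L^\infty}+\sum_{l=2}^{s-1}\|b_l\|_{L^4}\le C_RN.
$$

By (15), $\|y_{k-1}\|\le CS$, and $\|y_{k-l}\|_{L^4}\le CS$ for $l\ge2$. So each product in (12) has $L^2$ norm at most $C_RN^2$. ∎

## 5. Uniform bounds

### Arbitrary data, short time

Let $\mathcal N_0\le R_0$. The letter $K$ denotes constants that depend on $R_0$ but not on the number $R$ chosen below. For large $n$, (11) with $T=1$ gives $N(0)\le K$ and $\varepsilon_n\le1$.

Suppose $N\le R$ on $[0,t]$, where $t\le1$. Integrating in time and using (4), (7) and (14), we get at time $t$

$$
[z]_2+[g]_1+\sum_{k=0}^{s-1}E(z_k,\theta_k)\le K+C_Rt.
$$

If $t\le T:=1/(1+C_R)$, the left side is at most $K+1$. Then $[b]_2+\|1/b\|_{L^\infty}\le K$ by (5). Hence $S\le K$, and $N\le K$ by (13).

Choose $R$ larger than all these constants $K$. By continuity, $N$ cannot reach $R$ before time $T$. So for large $n$ the solution exists on $[0,T]$ and satisfies $N\le R$. The numbers $R$ and $T$ depend on the data only through $R_0$.

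### Small data, all times

Assume (H), fix any $T$, and put $\mathcal L=\sum_{k=0}^{s-1}L(z_k,\theta_k)$. Suppose $N\le\delta$ on $[0,t]\subset[0,T]$. Here $\delta\le1$ is a small constant, independent of $n$ and $T$.

By (14), estimate (8) applies, and $\mathcal L\simeq S^2$. Lemma 3 gives $N\le C(S+N^2+\varepsilon_n)$. Absorbing $CN^2$, we get $N\le C(\sqrt{\mathcal L}+\varepsilon_n)$. Then (8) and (14) give, for small $\delta$,

$$
\mathcal L'\le-4\kappa\mathcal L+C\delta^2N^2+C\varepsilon_n^2\le-2\kappa\mathcal L+C\varepsilon_n^2.
$$

Therefore

$$
N(t)\le C_1\big(e^{-\kappa t}N(0)+\varepsilon_n\big), \tag{16}
$$

with $C_1\ge1$ independent of $n$ and $T$.

By (11), there is $\epsilon>0$, independent of $T$, such that $\mathcal N_0<\epsilon$ implies $C_1(N(0)+\varepsilon_n)<\delta$ for large $n$. Then $N$ cannot reach $\delta$. So the solution exists on all of $[0,T]$ and satisfies (16) there.

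## 6. Proof of the theorem

In both cases of §5, $N$ is bounded on $[0,T]$ uniformly for large $n$. Integrating (7) bounds $A_n\theta_{s-1}$ in $L^2(0,T;L^2)$. By (3) and the heat equation, $\theta_{s-1}$ is then bounded in $L^2(0,T;H^2)$ and $\theta_s$ in $L^2(0,T;L^2)$.

**Step 1: the limit.** The functions $z,\nabla z,z_t,z_{tt},\theta,\theta_t$ are bounded in $H^1$ and uniformly Lipschitz into $L^2$. By Arzelà–Ascoli, they converge in $C([0,T];L^2)$ along a subsequence.

The heat equation shows that $A_n\theta$ converges too. Applying $G_n$ and (3) identifies its limit as $A\theta$. Since $(z,\nabla z)$ is uniformly bounded, $g$ and $by$ converge in $L^2$ at each time. Thus $z=G_n(g-by+\rho)$ becomes

$$
z=A^{-1}(g-by). \tag{17}
$$

So the limit, again written $(z,\theta)$, solves (1) with the given data.

By weak lower semicontinuity, the limit inherits the two integral bounds, and the bound on $N$ for almost every $t$. In the small-data case the latter is $N(t)\le Ce^{-\kappa t}\mathcal N_0$. The product and chain rules hold for its weak derivatives, by mollification in time and (4), (5). Hence (12), (14) and (15) remain valid almost everywhere, with $n=\infty$ and $\rho=0$.

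**Step 2: continuity of the highest time derivatives.** Fix $T'<T$. By (7), any solution of (6) with our coefficient $b$ satisfies

$$
\max_{[0,T']}E\le\frac1{T'}\int_0^{T'}E+\int_0^{T'}|E'|
\le C_{b,T'}\int_0^{T'}\big(E+D+\|F\|^2\big). \tag{18}
$$

Let $\delta_hu=(u(\cdot+h)-u)/h$. The pair $(v,\psi)=\delta_h(z_{s-2},\theta_{s-2})$ has the regularity required in §3. It solves (6) with

$$
F=\delta_hF^{(s-2)}-(\delta_hb)\,y_{s-2}(\cdot+h).
$$

By (12), $\partial_tF^{(s-2)}=F^{(s-1)}+b_ty_{s-2}\in L^\infty(0,T;L^2)$. Also $\delta_hb\to b_t$ boundedly almost everywhere. So, as $h\downarrow0$,

$$
(v,v_t,\psi,F)\to(z_{s-1},z_s,\theta_{s-1},F^{(s-1)})
\quad\text{in }L^2(0,T';H^1\times L^2\times H^2\times L^2).
$$

Apply (18) to the difference of two such pairs. It shows that $(v,v_t,\psi)$ is Cauchy in $C([0,T'];H^1\times L^2\times H^1)$. Hence $z_{s-1},\theta_{s-1}\in C(H^1)$ and $z_s\in C(L^2)$ on $[0,T)$.

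**Step 3: regularity in space.** We show, for $1\le j\le s$, that

$$
z_k,\theta_k\in C([0,T);H^j)\qquad\text{for }k\le s-j. \tag{19}
$$

Step 2 gives the case $j=1$. By the heat equation it also gives $A\theta_k\in C(H^1)$ for $k\le s-2$, so $y$ is continuous in $[\cdot]_1$. By (4) and (14), $z$ is Lipschitz in $[\cdot]_2$ and $g$ is Lipschitz in $[\cdot]_1$. Thus $b$ is continuous in $[\cdot]_2$, and $g-by$ is continuous in $[\cdot]_1$. Now (17) and (T2) give the cases $j=2,3$.

Let $j\ge4$, assume the earlier cases, and let $k\le s-j$. The heat equation gives $A\theta_k\in C(H^{j-1})$. Moreover, $Az_k=\partial_t^k(g-by)$ is a $C^{j-1}$ function of $(z_l,\nabla z_l,y_l)_{l\le k}$, and these arguments lie in $C(H^{j-2})$. So (T4) and (T2) give (19).

If $f(0)=0$, the function just used vanishes at the origin. The same induction, starting from (15), then gives $\mathcal N\le C_RN$ whenever $N\le R$. In the small-data case we conclude that

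$$
\mathcal N(t)\le Ce^{-\kappa t}\mathcal N_0\qquad\text{on }[0,T),
$$

where $T$ is arbitrary and $C$ does not depend on it.

**Step 4: uniqueness.** Let $(z,\theta)$ and $(\tilde z,\tilde\theta)$ be solutions with the same data, and suppose $a(z)>0$. Their difference $(v,\psi)$ solves (6) with $n=\infty$, $b=1/a(z)$ and

$$
F=b\big(f(z,\nabla z)-f(\tilde z,\nabla\tilde z)-(a(z)-a(\tilde z))A\tilde z\big).
$$

On compact time intervals, $z$ and $\tilde z$ are bounded in $C^1(\bar\Omega)$, and $A\tilde z$ is bounded in $L^4$. So $\|F\|$ is at most a constant times $\|v\|_1$. Then (7) and Gronwall's inequality give $E\equiv0$.

**Step 5: general $a$, and continuation.** Suppose $\mathcal N_0\le R_0$ and $a(\bar z_0)\ge\mu>0$. Replace $a$ by $\chi\circ a$, where $\chi>0$ is smooth and $\chi(\tau)=\tau$ for $\tau\ge\mu/2$. For the resulting solution, $z$ and $z_t$ are bounded in $L^\infty$ in terms of $R_0$ and $\mu$. Hence $a(z)>\mu/2$ up to a time $T(R_0,\mu)>0$, and until then it solves the original problem.

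By uniqueness, the local solutions form a maximal one. Its values at any $t_0<T_{\max}$ are admissible data. Restarting there shows that

$$
T_{\max}-t_0\ge T(R_0,\mu)\qquad\text{whenever }\mathcal N(t_0)\le R_0\text{ and }a(z(t_0))\ge\mu.
$$

This proves (2). Finitely many restarts cover any $[0,T]$ with $T<T_{\max}$, which gives the integrability of $\theta_{s-1}$ and $\theta_s$. Part (a) is proved.

For (b), make the same modification with $\mu=a(0)$. If $\epsilon$ is small, then $a(\bar z_0)>\mu/2$, and the bound of Step 3 keeps $a(z)>\mu/2$ for all time. The modification therefore has no effect, and (b) follows. ∎

## 7. Two complements

Neither is needed for the theorem.

### 7.1 Some condition on $f$ is necessary

Let $A\varphi=\lambda\varphi$ with $\varphi>0$ and $\int\varphi=1$. Take $s=3$, $a=1$ and $f=\lambda(1+\alpha^2/\beta)z+z^2$. The data $(\epsilon\varphi,0,0)$, $\epsilon>0$, are admissible and arbitrarily small. Put $p=(z,\varphi)$ and $q=(\beta\theta+\alpha z,\varphi)$. By (1) and Jensen's inequality,

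$$
(\gamma+\lambda^{-1})p''\ge p^2+\frac{\alpha\lambda}{\beta}q,\qquad
\beta q'=(\eta\lambda+\sigma)(\alpha p-q).
$$

Since $p(0),q(0)>0$ and $p'(0)=0$, both $p$ and $q$ stay positive. Thus $p''\ge cp^2$ with $c>0$, which forces $T_{\max}<\infty$.

### 7.2 A weaker smallness condition

In [LPW] the smallness condition is described informally as smallness of $(w,w_t,\theta)(0)$ in $H^5\times H^4\times H^4$. This weaker condition does suffice, for every $s$. Let $S^\flat,N^\flat$ be $S,N$ at level $3$, with $\|\theta_2\|_1$ replaced by $\|\theta_2\|$.

**Proposition.** *Assume (H). If the data are admissible and $\ell=\|\bar z_0\|_3+\|\bar z_1\|_2+\|A\bar\theta_0\|_2$ is small enough, then $T_{\max}=\infty$. Moreover, $N^\flat(t)\le C\ell e^{-\kappa t}$ and $\mathcal N(t)=O(e^{-\kappa t})$ for some $\kappa>0$ independent of the data.*

*Proof.* Decrease $\kappa$ so that $\kappa<\sigma/\beta$. By §6, it is enough to bound the Galerkin solutions on each $[0,T]$ for large $n$. Lemma 3 applies to them at every level from $3$ to $s$.

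*Level 3.* The proof of Lemma 3 uses $\theta_2$ only in $L^2$, through $[y]_1\le CS^\flat$, so the lemma holds for $S^\flat,N^\flat$. Equations (1) and their first time derivatives give $\lim_nN^\flat(0)\le C\ell$. Put

$$
\Lambda=(\eta A_n+\sigma)/\beta,\qquad \xi=e^{-t\Lambda}\theta_2(0),\qquad \zeta=\alpha M_n^{-1}A_n\Lambda^{-2}\xi.
$$

Then $M_n\zeta_{tt}=\alpha A_n\xi$, and

$$
\|A_n\zeta\|+\|\zeta_t\|\le C\|\xi\|\le Ce^{-\sigma t/\beta}N^\flat(0).
$$

The pair $(z_2-\zeta,\theta_2-\xi)$ solves the same system as $(z_2,\theta_2)$, with extra sources $-A_n\zeta$ and $-\alpha\zeta_t$ in the two equations. These add at most $C\|\xi\|(\sqrt D+\sqrt E)$ to (9), hence $C\|\xi\|^2$ to (8).

Use this pair in place of $(z_2,\theta_2)$ in the level-3 functional $\mathcal L$. Then $\mathcal L(0)\le CN^\flat(0)^2$. As in §5, while $N^\flat\le\delta$,

$$
N^\flat\le C\big(\sqrt{\mathcal L}+\|\xi\|+\varepsilon_n\big),\qquad
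\mathcal L'\le-2\kappa\mathcal L+C\big(\|\xi\|^2+\varepsilon_n^2\big).
$$

For small $\ell$, the continuity argument gives $N^\flat\le\delta$ and $N^\flat+\sqrt{\mathcal L}\le C(e^{-\kappa t}N^\flat(0)+\varepsilon_n)$ on $[0,T]$. In particular, (8) applies throughout.

From now on constants may depend on the data, but not on $n$ or $T$. Since $\|\theta_2\|_1\le C\sqrt{\mathcal L}+\|\xi\|_1$ and $\|\xi\|_1\le Ce^{-\sigma t/\beta}$, we have at level $3$

$$
N\le C(e^{-\kappa t}+\varepsilon_n). \tag{20}
$$

*Higher levels.* We pass from level $s-1$ to level $s\ge4$; the intermediate steps are identical. Mark quantities at level $s-1$ by a minus sign, and assume (20) for $N^-$. Since $[u]_m\le C[u]^-_{m+1}$, we get $[b-b_*]_2+[g]_1\le CN^-$. Then (13) gives $N\le C(S+N^-+\varepsilon_n)$.

We claim that $\|F^{(k)}\|\le CN^-N$. For $k\le s-2$ this follows from Lemma 3 at level $s-1$. For $k=s-1$, write $g=h(Z)$ with $Z=(z,\nabla z)$. By (4), (5), (15) and the heat equation,

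$$
\|g_{s-1}\|\le[Dh(Z)Z_t]_2^-\le CN^-N,\qquad
\|b_{s-1}y\|\le C[b-b_*]_2\|y\|_2\le CN^-N.
$$

The other products in (12) are bounded as in Lemma 3, with $N^-$ controlling $b_l$. This proves the claim.

With $\mathcal L$ as in §5, estimate (8) now gives

$$
\mathcal L'\le\big(-4\kappa+C(N^-)^2\big)\mathcal L+C\big(e^{-2\kappa t}+\varepsilon_n^2\big).
$$

For large $n$ we have $T\varepsilon_n^2\le1$, so $\int_0^T(N^-)^2\le C$. Gronwall's inequality gives (20) at level $s$. ∎

## References

[AL] G. Avalos, I. Lasiecka, Exponential stability of a thermoelastic system without mechanical dissipation, *Rend. Istit. Mat. Univ. Trieste* 28 (1996), suppl., 1–28.

[DH] C. M. Dafermos, W. J. Hrusa, Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics, *Arch. Rational Mech. Anal.* 87 (1985), 267–292.

[L] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, Paris, 1969.

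[LPW] I. Lasiecka, M. Pokojovy, X. Wan, Global existence and exponential stability for a nonlinear thermoelastic Kirchhoff–Love plate, *Nonlinear Anal. Real World Appl.* 38 (2017), 184–221. Theorem numbers refer to arXiv:1612.00798.

[LPW2] I. Lasiecka, M. Pokojovy, X. Wan, Long-time behavior of quasilinear thermoelastic Kirchhoff–Love plates with second sound, *Nonlinear Anal.* 186 (2019), 219–258; arXiv:1811.01138.

[LW] I. Lasiecka, M. Wilke, Maximal regularity and global existence of solutions to a quasilinear thermoelastic plate system, *Discrete Contin. Dyn. Syst.* 33 (2013), 5189–5202.

[Ma] A. Matsumura, Global existence and asymptotics of the solutions of the second-order quasilinear hyperbolic equations with the first-order dissipation, *Publ. RIMS Kyoto Univ.* 13 (1977), 349–379.

[RU] R. Racke, Y. Ueda, Nonlinear thermoelastic plate equations – global existence and decay rates for the Cauchy problem, *J. Differential Equations* 263 (2017), 8138–8177.

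[S] W. A. Strauss, On continuity of functions with values in various Banach spaces, *Pacific J. Math.* 19 (1966), 543–551.

[W] X. Wan, *Global Well-Posedness and Exponential Stability for a Nonlinear Thermoelastic Kirchhoff–Love Plate System*, PhD thesis, University of Virginia.
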